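\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Cyclic elliptic hypergeometric series]
{Cyclic Elliptic Hypergeometric Series and the Star-Star Relation at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic hypergeometric series whose step has finite order and whose terms are periodic. We prove a transformation between such series in $n$ and $m$ variables and compute its constant up to a root of unity. It gives the discrete elliptic star-triangle and star-star relations predicted by saddle point expansions, for all ranks, all roots of unity and all non-degenerate classical backgrounds. A Yang--Baxter equation with finitely many states follows.
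\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is a direct proof of the star-star relation with elliptic Boltzmann weights at roots of unity. Our starting point is Spiridonov's principle \cite{S} that a series is elliptic hypergeometric when the ratio of its successive terms is an elliptic function, and that the balancing condition expresses this ellipticity.

The elliptic beta integral \cite{S1} and the $A_n$ transformation of Rains \cite{R} are the star-triangle and star-star relations of lattice models with continuous spins \cite{BS1,BS2,BKS}. Let one base of the elliptic gamma function tend to a root of unity. A saddle point expansion then splits each spin into a background, which obeys classical lattice equations, and a part with finitely many values. It predicts an identity between finite sums for every background. Bazhanov and Sergeev found a star-triangle relation in this way \cite{BS1}; see also \cite{KY}. Yamazaki recently obtained the star-star relation for $A_{n-1}$ under assumptions on the expansion, and noted that no direct proof is known in general \cite[Section 5.3]{Y}. Proofs exist in special cases, such as the Kashiwara--Miwa and chiral Potts models for $n=2$, and the trigonometric limit that gives the $sl(n)$ chiral Potts model \cite{BB,KMS}.

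The prediction amounts to the following recipe. In the integral identity, replace each gamma function by a solution of its difference equation on a discrete set. Impose the saddle point equations, which make the summand periodic, and replace the integral by the sum over a period. We prove that this recipe gives a true identity for Rains' transformation between any two ranks (Theorems \ref{main} and \ref{const}). The two lattice relations and the Yang--Baxter equation are Theorems \ref{str}, \ref{ssr} and \ref{ybe}. We use our own normalization of the weights, and we neither use nor prove asymptotics of integrals. The dependence on the discrete spins is exact. The overall scalar is determined only up to a root of unity.

We now fix notation. For $\operatorname{Im}\tau>0$ put $[z]=\theta_1(\pi z|\tau)/(\pi\theta_1'(0|\tau))$. This function is odd, has derivative $1$ at the origin and simple zeros on $\Lambda=\Z+\Z\tau$, and
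$$
[z+1]=-[z],\qquad [z+\tau]=-e^{-\pi i\tau-2\pi iz}[z].
$$
For $x\in\C^n$ let $|x|=\sum x_i$ and $\Delta(x)=\prod_{i<j}[x_i-x_j]$. A scalar added to a vector is added to each coordinate. Let $\Theta_n(u)$ be the space of entire functions with
$$
f(z+1)=(-1)^nf(z),\qquad f(z+\tau)=(-1)^ne^{-\pi in\tau-2\pi i(nz-u)}f(z).
$$
It has dimension $n$ for $n>0$ and vanishes for $n<0$. For $n=0$ it is non-zero exactly when $u\in\Lambda$. If $f_1,\dots,f_n\in\Theta_n(u)$, comparison of zeros gives the classical formula
\begin{equation}\label{det}
\det\bigl(f_k(x_i)\bigr)=\text{const}\cdot[\,|x|-u]\,\Delta(x).
\end{equation}
We call a basis \emph{normalized} if the constant is $1$.

Fix $N\ge2$ and $\delta=1/N$. Every point of order $N$ on an elliptic curve has this form in a suitable basis of periods. Put
$$
[z]_k=\prod_{l=0}^{k-1}[z+l\delta],\qquad \br z=[z]_N,\qquad
D(z)=\prod_{l=0}^{N-1}[z+l\delta]^{N-1-2l}.
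$$
The function $\br z$ is odd, satisfies $\br{z+\delta}=-\br z$, and has simple zeros on $\Lambda_N=\Z\delta+\Z\tau$. Its derivative at the origin is $\gamma=\prod_{l=1}^{N-1}[l\delta]$.

In place of the gamma function we take any map $G:\C\setminus\Lambda_N\to\C^*$ with
$$
G(z+\delta)=[z]\,G(z).
$$
No regularity is required, so $G$ contains one free constant on each coset of $\Z\delta$. We have $G(z+1)=\br zG(z)$, and $G(z)G(\delta-z)$ changes sign under $z\to z+\delta$. Finally put $E(z)=G(z)^{2N}D(z)$ and $H(z)=\prod_{l=0}^{N-1}G(z+l\delta)$. Then
\begin{equation}\label{EH}
H(z)^2=\br z^{N-1}E(z),\quad E(z+\delta)=\pm\br z^2E(z),\quad D(z)D(\delta-z)=\pm1.
\end{equation}
A prefactor $\pm$ always denotes a sign that we do not need.

\section{Cyclic series in one variable}

\begin{definition}
An elliptic hypergeometric series $\sum_{k\in\Z}c_k$ with step $\delta$ is \emph{cyclic} if $c_{k+N}=c_k$. Its value is the sum over one period.
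\end{definition}

Let $F\ge2$, and let $a,b\in\C^F$ satisfy the balancing condition
\begin{equation}\label{bal}
|a|-|b|=n\delta,\qquad n\in\{1,\dots,F\}.
\end{equation}
Put $m=F-n$, $s=|b|+F\delta$ and
$$
A(z)=\prod_{j}[z-a_j],\quad B(z)=\prod_{j}[z-b_j],\quad
\cA(z)=\prod_j\br{z-a_j},\quad \cB(z)=\prod_j\br{z-b_j}.
$$
For $f\in\Theta_n(u)$ and $\lambda\in\C^*$, condition \eqref{bal} makes the term ratio
$$
\lambda\,\frac{A(z)f(z+\delta)}{B(z)f(z)}
$$
elliptic. Its product over a period is $(-1)^n\lambda^N\varphi(z)$, where $\varphi=\cA/\cB$ is elliptic for $\Lambda_N$. Cyclic series are therefore attached to the fibres of $\varphi$.

\begin{definition}
A \emph{background} consists of $a,b$ as above, with all $a_j-b_l\notin\Lambda_N$, and of points $z_1,\dots,z_F$, distinct modulo $\Lambda_N$, such that
$$
\varphi(z_1)=\dots=\varphi(z_F)=\mu\in\C^*,\qquad \nu:=N\Bigl(s-\sum_rz_r\Bigr)\in\Z.
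$$
\end{definition}

Since $\varphi$ has order $F$, the $z_r$ form a whole fibre. By Abel's theorem the last condition can always be met by adding a multiple of $\tau$ to one $z_r$. For some $\kappa\ne0$ we then have
\begin{equation}\label{Om}
\Omega(z):=\cA(z)-\mu\cB(z)=\kappa\prod_r\br{z-z_r}.
\end{equation}
In particular,
\begin{equation}\label{rel}
\kappa\prod_r\br{a_j-z_r}=-\mu\cB(a_j),\qquad \kappa\prod_r\br{b_j-z_r}=\cA(b_j).
\end{equation}
The residues of $\mu/(\varphi-\mu)$ are
\begin{equation}\label{dr}
d_r=\frac{\mu}{\varphi'(z_r)}=\frac{\cA(z_r)}{\kappa\gamma\prod_{r'\ne r}\br{z_r-z_{r'}}},\qquad \sum_rd_r=0.
\end{equation}
Moving an $a_j$ or a $b_j$ by $\delta$ changes the sign of $\mu$ and leaves the $d_r$ unchanged.

Choose $\lambda$ with $\lambda^N\mu=(-1)^n$. At the points $z=z_r+k\delta$, $k\in\Z$, define
$$
w(z)=\lambda^k\prod_j\frac{G(z-a_j)}{G(z-b_j)},\qquad
w'(z)=\lambda^{-k}\prod_j\frac{G(z-b_j-\delta)}{G(z-a_j)}.
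$$
Then $w(z+1)=(-1)^nw(z)$, $w'(z+1)=(-1)^mw'(z)$ and $w(z)w'(z)=1/B(z-\delta)$. To $f\in\Theta_n(u)$ and $g\in\Theta_m(s-u)$ we attach two vectors in $\C^F$ whose coordinates are cyclic series:
$$
\Pi(f)_r=\sum_{k=0}^{N-1}(wf)(z_r+k\delta),\qquad
\Pi'(g)_r=d_r\sum_{k=0}^{N-1}(w'g)(z_r+k\delta).
$$
We also need the entire function
\begin{equation}\label{hat}
\hat f(z)=\sum_{k=0}^{N-1}\lambda^kf(z+k\delta)\prod_{l=0}^{k-1}A(z+l\delta)\prod_{l=k}^{N-2}B(z+l\delta).
\end{equation}

\begin{theorem}\label{bil}
Let $f\in\Theta_n(u)$. Let $g$ be meromorphic, with the multipliers of $\Theta_m(s-u)$ and with no poles at the zeros of $\Omega$. Then
\begin{equation}\label{pair}
\sum_r\Pi(f)_r\Pi'(g)_r=(-1)^{F+1}\mu\sum\Res\frac{g\hat f}{\Omega},
\end{equation}
where the sum on the right is over the poles of $g$ modulo $\Lambda$. In particular, it vanishes for entire $g$. The map $\Pi'$ is injective on $\Theta_m(s-u)$. The map $\Pi$ is injective on $\Theta_n(u)$ unless $m=0$ and $u-s\in\Lambda$.
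\end{theorem}

\begin{proof}
By \eqref{bal}, all terms of \eqref{hat} lie in the same space $\Theta_{n+(N-1)F}(U)$, where
$$
U=u+(N-1)|b|-\tfrac12F(N-1)(N-2)\delta.
$$
Also $\Omega\in\Theta_{NF}\bigl(N|b|-\frac12FN(N-1)\delta\bigr)$. Hence $\hat f/\Omega$ has the multipliers of $\Theta_{-m}(u-s)$, and $g\hat f/\Omega$ is elliptic.

A period may start at any $z\in z_r+\Z\delta$, so
\begin{equation}\label{start}
\Pi(f)_r=\frac{w(z)\hat f(z)}{\prod_{l=0}^{N-2}B(z+l\delta)}.
\end{equation}
At such a point $d_r=\mu\cB(z)/\Omega'(z)$. Using $ww'=1/B(z-\delta)$ and $\cB(z-\delta)=(-1)^F\cB(z)$, we get
$$
d_r\,\Pi(f)_r\,w'(z)g(z)=(-1)^F\mu\,\frac{g(z)\hat f(z)}{\Omega'(z)}.
$$
Sum over the $NF$ zeros of $\Omega$ modulo $\Lambda$. The residue theorem gives \eqref{pair}.

If $\Pi(f)=0$, then $\hat f/\Omega$ is entire by \eqref{start}. It lies in $\Theta_{-m}(u-s)$, which is zero outside the excluded case. The sum \eqref{hat} telescopes to
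$$
\lambda A(z)\hat f(z+\delta)-B(z+1-\delta)\hat f(z)=f(z)\Omega(z)/\mu,
$$
so $f=0$. The substitution $(a,b,n,\lambda,\mu)\to(b+\delta,a,m,1/\lambda,(-1)^F/\mu)$ turns $w$ into $w'$. The same argument therefore applies to $\Pi'$, with no exception because $n\ge1$.
\end{proof}

\begin{remark}
Formula \eqref{pair} is a finite analogue of the Riemann bilinear relations for $q$-hypergeometric integrals \cite{T}. Balancing is essential: without it the terms of \eqref{hat} have different multipliers and the residue theorem does not apply.
\end{remark}

\section{Multiple cyclic series}

Let $Q=\{k\in\Z^n:|k|=0\}$ and
$$
T_n(x;a,b)=\Delta(x)\prod_{i=1}^n\prod_{j=1}^F\frac{G(x_i-a_j)}{G(x_i-b_j)}.
$$
The shift $x_i\to x_i+1$ multiplies $T_n$ by $(-1)^{n-1}\varphi(x_i)$. Hence $T_n$ is $Q$-periodic on $\xi+\delta\Z^n$ exactly when
\begin{equation}\label{cl}
\varphi(\xi_1)=\dots=\varphi(\xi_n).
\end{equation}
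These are the classical, or saddle point, equations. When they hold we call a sum of $T_n$ cyclic.

Fix a background. Let $I\subset\{1,\dots,F\}$ have $n$ elements and let $J$ be its complement. Write $z_I=(z_r)_{r\in I}$, and let $\sgn(I,J)$ be the sign of the permutation that lists $I$ and then $J$, each in increasing order. Define
$$
S_I(X)=\sum_{\substack{x\in z_I+\delta\Z^n\\ |x|=X}}T_n(x;a,b),\qquad
S'_J(Y)=\sum_{\substack{y\in z_J+\delta\Z^m\\ |y|=Y}}T_m(y;b+\delta,a).
$$
Both sums are taken modulo integer vectors with zero sum. They have $N^{n-1}$ and $N^{m-1}$ terms.

\begin{theorem}\label{main}
There is a constant $C\neq0$ such that, for all $I$ and all $X\in|z_I|+\Z\delta$,
\begin{equation}\label{tr}
S_I(X)=\sigma\,C\,\sgn(I,J)\,\frac{\prod_{r\in J}d_r}{\prod_{j,l}G(a_j-b_l)}\;S'_J(s-X),
\end{equation}
where $\sigma=(-1)^{m(m-1)/2+(F+1)\nu}$. The constant $C$ does not change when the $a_j$ and $b_j$ are moved by multiples of $\delta$, with the $z_r$ fixed and with $n$, defined by \eqref{bal}, remaining in $\{1,\dots,F\}$.

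For $m=0$ the assertion is that $S_I(X)=0$ for $X\notin s+\Z$, and that \eqref{tr} holds at $X=s$ with $S'_J=1$.
\end{theorem}

\begin{proof}
Take normalized bases $f_i$ of $\Theta_n(u)$ and $g_i$ of $\Theta_m(s-u)$, and put
$$
P=\Pi(f_1)\wedge\dots\wedge\Pi(f_n),\qquad P'=\Pi'(g_1)\wedge\dots\wedge\Pi'(g_m).
$$
For $m=0$ put $P'=[u-s]$. By multilinearity and \eqref{det}, the coordinates are
\begin{equation}\label{PP}
\begin{aligned}
P_I(u)&=\sum_X\lambda^{N(X-|z_I|)}[X-u]\,S_I(X),\\
P'_J(u)&=-\lambda^{-\nu}\prod_{r\in J}d_r\sum_X\lambda^{N(X-|z_I|)}[X-u]\,S'_J(s-X).
\end{aligned}
\end{equation}
Here $X$ runs through representatives of $|z_I|+\Z\delta$ modulo $\Z$. For $m=0$ the second line has only the term $X=s$.

Suppose $m\ge1$. By Theorem \ref{bil}, the images of $\Pi$ and $\Pi'$ have dimensions $n$ and $m$ and annihilate each other, for every $u$. Their complementary minors are therefore proportional:
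\begin{equation}\label{R}
P_I(u)=R(u)\sgn(I,J)P'_J(u),
\end{equation}
with $R(u)\ne0$ independent of $I$. The function $R$ is entire, because at each $u$ some $P'_J$ is non-zero.

Suppose $m=0$. Then $P(u)\ne0$ for $u\notin s+\Lambda$. For $u\in s+\Lambda$ the image of $\Pi$ annihilates the non-zero image of $\Pi'$, so $P(u)=0$. Thus \eqref{R} again defines an entire function $R$ that is not identically zero.

All the functions $[X-u]$ in \eqref{PP} have the same multipliers under $u\to u+1$ and $u\to u+N\tau$. Hence $R$ is doubly periodic, and so it is constant. Under $u\to u+\tau$ their multipliers differ by distinct constant factors, so these $N$ functions are linearly independent. Comparing coefficients in \eqref{R} gives \eqref{tr}, with
\begin{equation}\label{CR}
\sigma C=-R\,\lambda^{-\nu}\prod_{j,l}G(a_j-b_l).
\end{equation}

It remains to show that $C$ is unchanged by the two steps
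$$
a_j\to a_j-\delta,\qquad b_j\to b_j+\delta\qquad(n\ge2).
$$
These steps and their inverses connect all the admissible choices of $a,b$. Each changes $(n,m,\mu)$ to $(n-1,m+1,-\mu)$, so we keep the same $\lambda$. Mark the new quantities by a tilde. Then
$$
\tilde w(z)=w(z)[z-p],\qquad \tilde w'(z)=w'(z)/[z-p'],
$$
where $(p,p')=(a_j,a_j)$ for the first step and $(p,p')=(b_j+\delta,b_j+2\delta)$ for the second. Take $u$ generic and $\tilde u=u-p$. Then $\tilde s-\tilde u=s-u+p'$.

Choose $f\in\Theta_n(u)$ with $f(p)=1$, and $\tilde g\in\Theta_{m+1}(s-u+p')$ with $\tilde g(p')=1$. Put $g=\tilde g/[z-p']$. Multiply a normalized basis of $\Theta_{n-1}(\tilde u)$ by $[z-p]$ and append $f$. The result is a normalized basis of $\Theta_n(u)$, as one sees by setting $x_n=p$ in \eqref{det}. The same construction applies with $p'$ and $\tilde g$. Therefore
$$
P=\tilde P\wedge\Pi(f),\qquad \tilde P'=P'\wedge\Pi'(g).
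$$
For $m=0$ the second formula holds because the normalized generator $[z-s+u-p']$ equals $[u-s]\,\tilde g(z)$.

Relation \eqref{R} says that $P\wedge\eta=R\,(\eta,P')$ for all $\eta\in\bigwedge^m\C^F$, with the standard pairing and volume form. Apply the relation for $\tilde R$ to $\Pi(f)\wedge\eta$. Since $\Pi(f)$ annihilates every $\Pi'(g_i)$, we obtain
$$
R=(-1)^m\,\tilde R\sum_r\Pi(f)_r\Pi'(g)_r=(-1)^{m+F+1}\mu\,\tilde R\,\frac{\hat f(p')}{\Omega(p')}.
$$
The last equality is \eqref{pair}.

For the first step only the term $k=0$ of \eqref{hat} survives at $p'$, and $\Omega(p')=-\mu\cB(p')$. This gives
$$
\tilde R=(-1)^mB(a_j-\delta)\,R,\qquad \tilde\nu=\nu.
$$
For the second step only the term $k=N-1$ survives, and $\Omega(p')=\cA(p')$. Using $f(p+1)=(-1)^n$ and $\lambda^N\mu=(-1)^n$, we get
$$
\tilde R=(-1)^{m+1}\lambda A(b_j+\delta)\,R,\qquad \tilde\nu=\nu+1.
$$
The two steps divide $\prod G(a_j-b_l)$ by $B(a_j-\delta)$ and by $(-1)^FA(b_j+\delta)$, respectively. The right side of \eqref{CR} is thus multiplied by $(-1)^m$ or by $(-1)^{m+F+1}$. So is $\sigma$, and hence $\tilde C=C$.
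\end{proof}

We next compute the constant.

\begin{theorem}\label{const}
The constant of Theorem \ref{main} satisfies
\begin{equation}\label{CN}
(C^2d_1\cdots d_F)^N=\pm\,\mu^{2\nu-F}\Bigl(\frac\mu\kappa\Bigr)^{2n}
\prod_{j,l}\br{a_j-b_l}E(a_j-b_l)\prod_{r,j}\frac{E(z_r-a_j)}{E(z_r-b_j)}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{EH} and \eqref{rel}, the two steps of the previous proof multiply the products in \eqref{CN} by $\pm(\mu/\kappa)^2$ and $\pm\kappa^{-2}$. The changes in $n$ and $\nu$ cancel these factors. We may therefore assume $n=F$. Then $s=|a|$ and $C=\pm S_I(s)\prod G(a_j-b_l)$.

Let $f_1,\dots,f_F$ be a normalized basis of $\Theta_F(u)$. Let $t$ be the list of the $NF$ points $z_r+l\delta$, $0\le l<N$. Consider the determinant $\mathcal D$ with entries $(wf_i)(z+k\delta)$. Its rows are indexed by $(i,k)$, $0\le k<N$, and its columns by $z\in t$. We compute it in two ways.

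After the reordering $k\to-k$ modulo $N$, all its $N\times N$ blocks are circulant. The discrete Fourier transform factors $\mathcal D$ into the $N$ determinants $P(u)$ formed with $\zeta\lambda$ in place of $\lambda$, where $\zeta^N=1$. By \eqref{PP} and the case $m=0$ of Theorem \ref{main},
\begin{equation}\label{D1}
\mathcal D=\pm\lambda^{N\nu}[s-u]^NS_I(s)^N.
\end{equation}

On the other hand, let $\lambda^kf_{ik}$ be the $k$-th term of $\hat f_i$. Then
$$
(wf_i)(z+k\delta)=\frac{\lambda^kw(z)f_{ik}(z)}{\prod_{l=0}^{N-2}B(z+l\delta)}.
$$
The $NF$ functions $f_{ik}$ lie in $\Theta_{NF}(U)$. By \eqref{det}, their determinant at any list $t'$ of $NF$ points is $C_0[\,|t'|-U]\Delta(t')$.

To find $C_0$, take for $t'$ the points $a_j-l\delta$, $0\le l<N$. By continuity of $C_0$ we may assume the $a_j$ distinct modulo $\Lambda_N$. We have $|t'|-U=s-u$ and $f_{ik}(a_j-l\delta)=0$ for $k>l$. The matrix is thus block triangular, with diagonal blocks
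$$
f_{il}(a_j-l\delta)=f_i(a_j)\prod_{k=1}^{l}A(a_j-k\delta)\prod_{k=0}^{N-2-l}B(a_j+k\delta).
$$
Moreover $\det(f_i(a_j))=[s-u]\Delta(a)$ and
$\Delta(t')=\pm\Delta(a)^N\prod_{j,l}\prod_{k=1}^lA(a_j-k\delta)$. Hence
$$
C_0=\pm[s-u]^{N-1}\prod_{j}\prod_{k=0}^{N-2}B(a_j+k\delta)^{N-1-k}
=\pm[s-u]^{N-1}\prod_{j,l}\frac{H(a_j-b_l)}{G(a_j-b_l)^N}.
$$

For the original list $t$ we have $|t|-U\equiv s-u$ modulo $\Z$. Taking the row and column factors out of $\mathcal D$ gives
\begin{equation}\label{D2}
\mathcal D=\pm\lambda^{FN(N-1)}C_0[s-u]\Delta(t)\prod_r\cB(z_r)^{1-N}\prod_{r,j}\frac{H(z_r-a_j)}{H(z_r-b_j)}.
\end{equation}
Since $[1-z]=[z]$, we have $\Delta(t)^2=\gamma^{NF}\prod_{r<r'}\br{z_r-z_{r'}}^{2N}$. Compare the squares of \eqref{D1} and \eqref{D2}, using $\lambda^N=\pm1/\mu$ and $\mu\cB(z_r)=\cA(z_r)$. Then multiply by $(d_1\cdots d_F)^N$, taken from \eqref{dr}. The result is
$$
(C^2d_1\cdots d_F)^N=\pm\frac{\mu^{2\nu}}{\kappa^{NF}}\prod_r\cA(z_r)^{2-N}
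\prod_{j,l}H(a_j-b_l)^2\prod_{r,j}\frac{H(z_r-a_j)^2}{H(z_r-b_j)^2}.
$$
By \eqref{rel}, $\prod_r\cA(z_r)=\pm(\mu/\kappa)^F\prod_{j,l}\br{a_j-b_l}$. Substituting this and $H(z)^2=\br z^{N-1}E(z)$ gives \eqref{CN} with $n=F$.
\end{proof}

\begin{remark}
The reduction of multiple identities to minors of one-variable quantities follows Rains \cite{R} and Rains and Spiridonov \cite{RS}. Determinants were used to compute the scalar factor in the chiral Potts model by Matveev and Smirnov \cite{MS}. Formula \eqref{CN} is an elliptic counterpart of the cyclic dilogarithm identity of \cite{KMS}.
\end{remark}

\begin{remark}
The closest series identity is the transformation of Kajihara and Noumi \cite{KN} and Rosengren \cite{Ro}. There the summation starts at zeros of the denominator and the series terminate. Here it runs over an arbitrary regular fibre of $\varphi$, and no term vanishes. In gauge theory language, \eqref{tr} compares two Seiberg dual theories one Bethe vacuum at a time. Three-dimensional identities of this kind were tested numerically in \cite{CKW}.
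\end{remark}

\section{Star-triangle and star-star relations}

The case $(n,m)=(2,1)$ sums the very-well-poised balanced series ${}_{10}G_{10}$ of \cite{S} over a period. It is a cyclic companion of the Frenkel--Turaev sum \cite{FT}.

\begin{theorem}\label{str}
Let $t_1+\dots+t_6=\delta$ and $\prod_j\br{t_j+\xi}=\prod_j\br{t_j-\xi}$. Assume that none of the numbers $t_i+t_j$ $(i<j)$, $t_j\pm\xi$, $2\xi$, $t_4+t_5+t_6\pm\xi$ lies in $\Lambda_N$. Then
\begin{equation}\label{st}
\sum_{k=0}^{N-1}[2\xi+2k\delta]\prod_{j=1}^6G(t_j+\xi+k\delta)\,G(t_j-\xi-k\delta)=K\prod_{i<j}G(t_i+t_j),
\end{equation}
where $K\ne0$ is unchanged when the $t_j$ move by multiples of $\delta$ with their sum fixed. Moreover,
\begin{multline}\label{val}
\Biggl(\sum_{k=0}^{N-1}[2\xi+2k\delta]\prod_{j=1}^6\frac{[\xi+t_j]_k}{[\xi+\delta-t_j]_k}\Biggr)^{2N}\\
=\pm h^N\omega^4\prod_{i<j}\frac{\br{t_i+t_j}}{D(t_i+t_j)}\prod_{j=1}^6D(t_j+\xi)D(t_j-\xi),
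\end{multline}
where
$$
h=\frac{\partial}{\partial\xi}\log\prod_j\frac{\br{t_j+\xi}}{\br{t_j-\xi}},\qquad
\omega=\frac{\br{t_1+\xi}\br{t_1-\xi}}{\prod_{j\ge2}\br{t_1+t_j}}.
$$
\end{theorem}

\begin{proof}
Take $a=(-t_1,-t_2,-t_3)$ and $b=(t_4,t_5,t_6)-\delta$. Then $n=2$, $s=t_4+t_5+t_6$, and the hypothesis says $\varphi(\xi)=\varphi(-\xi)$. By Abel's theorem $(z_1,z_2,z_3)=(\xi,-\xi,s)$ is a background, with $\nu=0$.

Apply \eqref{tr} with $I=\{1,2\}$ and $X=0$; here $\sigma=1$ for every $\nu$. Replace each factor $1/G(z)$ by $G(\delta-z)$. This costs a constant times $(-1)^k$ when $z$ moves by $k\delta$. The arguments concerned add up to $-2|b|$ on the left and to $2s+7\delta$ on the right. Both totals move by even multiples of $\delta$, so no variable sign appears. This proves \eqref{st}.

Let $\Sigma$ be the sum in \eqref{val}. Insert \eqref{tr} into \eqref{CN} and use \eqref{EH}. All the values of $G$ cancel, and
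$$
\Bigl(\Sigma^2\frac{d_1d_2}{d_3}\Bigr)^N=\pm\frac{\mu\prod_{j,l}\br{a_j-b_l}}{\kappa^4\,\cB(s)^2}\;
\frac{\prod_jD(t_j+\xi)D(t_j-\xi)}{\prod_{i<j}D(t_i+t_j)}.
$$
By \eqref{dr}, $d_3/(d_1d_2)=-1/d_1-1/d_2=-h$. By \eqref{rel}, $\omega=\pm1/(\kappa\cB(s))$. Finally,
$$
\mu\cB(s)^2\prod_{j,l}\br{a_j-b_l}=\cA(s)\cB(s)\prod_{j,l}\br{a_j-b_l}=\pm\prod_{i<j}\br{t_i+t_j}.
$$
These substitutions give \eqref{val}.
\end{proof}

Take the $t_j$ to be $\alpha_i\pm v_i$, $i=1,2,3$, where $2(\alpha_1+\alpha_2+\alpha_3)=\delta$, and let each $v_i$ run through a coset of $\Z\delta$. Then \eqref{st} is the star-triangle relation.

We turn to spins with $n\ge2$ components. A \emph{spin} is a vector running through a coset $\xi+\delta Q$ with $|\xi|=0$. A sum over a spin is taken modulo $Q$, so it has $N^{n-1}$ terms, and it is called cyclic if the summand is $Q$-periodic. The edge weight is
$$
W_\alpha(x,y)=\prod_{i,j=1}^nG(\alpha+x_i-y_j).
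$$
The reflection property of $G$ shows that
\begin{equation}\label{inv}
W_\alpha(x,y)\,W_{\delta-\alpha}(y,x)\quad\text{is constant on the cosets of $x$ and $y$.}
\end{equation}

Let $\alpha_1+\alpha_2+\alpha_3+\alpha_4=\delta$. For a centre $x$, a dual centre $y$ and corner spins $v_1,\dots,v_4$, put
\begin{align*}
\mathcal U={}&W_{\alpha_1}(x,v_1)\,W_{\alpha_2}(v_2,x)\,W_{\alpha_3}(x,v_3)\,W_{\alpha_4}(v_4,x),\\
\mathcal U'={}&W_{\alpha_3}(v_1,y)\,W_{\alpha_4}(y,v_2)\,W_{\alpha_1}(v_3,y)\,W_{\alpha_2}(y,v_4)\\
&\times W_{\alpha_1+\alpha_2}(v_2,v_1)\,W_{\alpha_2+\alpha_3}(v_2,v_3)\,
W_{\alpha_3+\alpha_4}(v_4,v_3)\,W_{\alpha_4+\alpha_1}(v_4,v_1).
\end{align*}
With $F=2n$, define
$$
a=(v_1-\alpha_1,\;v_3-\alpha_3),\qquad b=(v_2+\alpha_2-\delta,\;v_4+\alpha_4-\delta).
$$
These vectors satisfy \eqref{bal}, and $s=n(\alpha_2+\alpha_4)$.

\begin{definition}
The star $\mathcal U$ is \emph{regular} if all $a_j-b_l\notin\Lambda_N$, the $x_i$ are distinct modulo $\Lambda_N$, and the classical equations \eqref{cl} hold at $x$ with a common value $\mu\in\C^*$ that is not a critical value of $\varphi$. In that case write the other $n$ solutions of $\varphi=\mu$ as $y_j+\alpha_2+\alpha_4$, choosing representatives with $|y|=0$. This fixes the coset of the dual centre.
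\end{definition}

\begin{theorem}\label{ssr}
For every regular star,
\begin{equation}\label{ss}
\sum_x\Delta(x)\,\mathcal U=K\sum_y\Delta(y)\,\mathcal U',
\end{equation}
where both sums are cyclic and $K\ne0$ does not depend on the corner spins within their cosets. Let $\mathcal U_E$ and $\mathcal U'_E$ be obtained from $\mathcal U$ and $\mathcal U'$ by replacing $G$ with $E$. Number the $z_r$ as $(x,\,y+\alpha_2+\alpha_4)$. Then
\begin{equation}\label{K}
K^{2N}=\pm\,\frac{\mathcal U_E}{\mathcal U'_E}\;\prod_{i=1}^n\frac{d_{n+i}^{\,N}\,\cB(z_i)}{d_i^{\,N}\,\cB(z_{n+i})}.
\end{equation}
Finally, $\mathcal U/\mathcal U'$ is $Q$-periodic in each corner spin.
\end{theorem}

\begin{proof}
By \eqref{inv}, $\mathcal U$ and $\mathcal U'$ agree up to constants with
$$
\frac{T_n(x;a,b)}{\Delta(x)}\qquad\text{and}\qquad
\frac{T_n(y+\alpha_2+\alpha_4;b+\delta,a)}{\Delta(y)\prod_{j,l}G(a_j-b_l)}.
$$
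Moving the corners within their cosets preserves $n$ and $\nu=0$. So \eqref{ss} is Theorem \ref{main} with $X=0$.

In \eqref{CN} we now have, by \eqref{rel},
$$
\mu^{-F}(\mu/\kappa)^{F}\prod_{j,l}\br{a_j-b_l}=\pm\prod_r\cB(z_r).
$$
For $r>n$ write $E(z_r-b_j)=\pm\br{z_r-b_j}^2E(z_r-b_j-\delta)$. By \eqref{EH}, $(G(z)G(\delta-z))^{2N}=\pm E(z)E(\delta-z)$. Thus replacing $1/G(z)$ by $G(\delta-z)$ in the identity replaces $1/E(z)$ by $\pm E(\delta-z)$ in its constant. This gives \eqref{K}.

Consider the quotient of the two expressions displayed at the start of the proof. The shift $a_j\to a_j+1$ multiplies it by $\cB(a_j)/\prod_r\br{a_j-z_r}$. The shift $b_j\to b_j+1$ multiplies it by $\prod_r\br{b_j-z_r}/\cA(b_j)$, times a sign independent of $j$. By \eqref{rel} neither factor depends on $j$. A shift of a corner by an element of $Q$ therefore acts trivially.
\end{proof}

\begin{remark}
The Hessian of the classical action at $x$, restricted to $|x|=0$, is $(d_1+\dots+d_n)/(d_1\cdots d_n)$. Since $\sum_rd_r=0$, the product $\prod_id_{n+i}/d_i$ is, up to sign, the ratio of the Hessians of the two stars whenever these are non-zero. So \eqref{K} contains exactly the Gaussian factor of the saddle point method.
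\end{remark}

\section{The Yang--Baxter equation}

We use Baxter's derivation of the Yang--Baxter equation from four star-star moves \cite{B}; see also \cite{BKS}. The additional point is that each move changes the background, so we must check that the next move is still allowed.

Take rapidities $u_1,\dots,u_6$, and label spins $x_I$ by three-element subsets of $\{1,\dots,6\}$. Suppose $J$ is obtained from $I$ by replacing $i$ with $j$. The arrow $I\to J$ then stands for $W(I,J)=W_\alpha(x_I,x_J)$, where
$$
\alpha=u_j-u_i\quad(i<j),\qquad \alpha=u_j-u_i+\delta\quad(i>j).
$$
By \eqref{inv}, opposite arrows cancel up to a constant.

For cyclically ordered $i,j,k,l$ and a fifth index $c$, let $(c;i,j,k,l)$ denote the star
$$
W(cik,cjk)\,W(cij,cik)\,W(cik,cil)\,W(ckl,cik).
$$
Its four parameters add up to $\delta$. Relation \eqref{ss} relabels its centre $cik$ as $cjl$, reverses its four arrows, and adds an arrow from each of $cij,ckl$ to each of $cjk,cil$.

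For $1\le i<j\le3$, let $V^{ij}_c$ be the sum over the centre of the star $(c;i,j,i+3,j+3)$, with weight $\Delta$. Define the face weights
$$
\mathcal R^{12}_c=V^{12}_c\,\frac{W(c15,c12)}{W(c45,c24)},\qquad
\mathcal R^{13}_c=V^{13}_c,\qquad \mathcal R^{23}_c=V^{23}_c.
$$

\begin{theorem}\label{ybe}
Let the rapidities and the cosets of $x_{135},x_{134},x_{145},x_{125},x_{345},x_{156}$ be generic. Then there are cosets for the remaining spins such that all sums below are cyclic and
\begin{equation}\label{YB}
\sum_{x_{135}}\Delta(x_{135})\,\mathcal R^{12}_3\,\mathcal R^{13}_5\,\mathcal R^{23}_1
=K\sum_{x_{246}}\Delta(x_{246})\,\mathcal R^{23}_4\,\mathcal R^{13}_2\,\mathcal R^{12}_6.
\end{equation}
Here $K\ne0$ is independent of the boundary spins $x_{123},x_{234},x_{345},x_{456},x_{156},x_{126}$.
\end{theorem}

\begin{proof}
Consider first a single star with generic parameters. Equation \eqref{Om} has the form
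$$
\mathsf V_1\mathsf V_3-\mu\,\mathsf V_2\mathsf V_4=\kappa\,\mathsf X\mathsf Y.
$$
The six letters are theta functions of order $n$ for $\Lambda_N$. Their zeros are the shifted coordinates of $v_1,\dots,v_4,x,y$, and their multipliers depend only on the $\alpha_j$.

Given $\mathsf X$ and three of the $\mathsf V_j$, this is a system of $2n$ linear equations in $2n$ unknowns for multiples of $\mathsf Y$ and of the fourth $\mathsf V_j$. In a solution of the homogeneous system the fourth $\mathsf V_j$ is divisible by $\mathsf X$, provided $\mathsf X$ has no zero in common with the three given functions. It must then vanish, because $n\alpha_j\notin\Lambda_N$. The system is therefore non-singular, and the same is true with $\mathsf X$ and $\mathsf Y$ exchanged.

Regular stars with all $n\alpha_j\notin\Lambda_N$ exist. To get one, take $a,b$ generic and $\mu$ small. Choose for $x$ the solutions near $n$ of the $a_j$, drawn from both halves of $a$, and translate everything to make $|x|=0$. Regularity is an open condition whose failure is analytic. Hence a generic centre and three generic corners determine a regular star, modulo $\Lambda_N$ and permutations of coordinates. By the symmetry just noted, the map $x\mapsto y$ is birational when those three corners are fixed. Likewise, with $x$ and two corners fixed, the other two corners determine each other birationally.

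Now determine $x_{123},x_{234},x_{126},x_{456}$, in this order, from the classical equations at $135,134,125,145$. The left side of \eqref{YB} is then cyclic in all four summed spins. Set aside the factor $1/W(345,234)$. The remaining arrows are
\begin{gather*}
135\to145,\quad 134\to135,\quad 135\to123,\quad 125\to135,\quad 134\to234,\\
123\to134,\quad 345\to134,\quad 145\to345,\quad 145\to156,\\
456\to145,\quad 123\to125,\quad 125\to126,\quad 156\to125.
\end{gather*}
Apply \eqref{ss} to the following stars in turn, cancelling opposite arrows after each move:
$$
\begin{array}{c|c|c|c}
\text{star}&\text{old centre}&\text{new centre}&\text{three generic corners}\\ \hline
(1;3,4,5,2)&135&124&134,\ 145,\ 125\\
(4;1,2,3,5)&134&245&124,\ 145,\ 345\\
(1;2,4,5,6)&125&146&124,\ 145,\ 156\\
(4;1,2,5,6)&145&246&124,\ 245,\ 146
\end{array}
$$
By the last assertion of Theorem \ref{ssr}, each move preserves cyclicity in the other summed spins. By birationality, the four summed spins together with $x_{345},x_{156}$ remain generic. So each of the four stars is regular when it is reached.

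The final arrows are those of the three stars
$$
(6;1,2,4,5),\qquad (2;1,3,4,6),\qquad (4;2,3,5,6),
$$
together with $246\to456$, $156\to126$ and $345\to234$. The last of these cancels the factor set aside. By \eqref{inv}, the other two turn $V^{12}_6$ into a constant multiple of $\mathcal R^{12}_6$. This is the right side of \eqref{YB}.
\end{proof}

\begin{remark}
Genericity serves only to make the four stars regular. Equation \eqref{YB} holds on any solution of the classical equations with that property. Its scalar is the product of four constants of Theorem \ref{ssr} and of the constants in \eqref{inv} or their inverses.
\end{remark}

\end{document}
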